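# Non-Global Logarithms to All Orders: Analyticity and Multiple Zeta Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the perturbative solution of the Banfi–Marchesini–Smye equation has a positive radius of convergence and continues analytically along the whole physical half-line. For any number of colours, we also prove that the $n$-loop coefficient of the leading non-global logarithm has pure weight $n$. It is a combination of multiple zeta values for the hemisphere mass, and of cyclotomic harmonic polylogarithms for a rapidity gap.

## 1 Introduction

When soft gluons are vetoed in only part of phase space, QCD cross sections acquire the non-global logarithms of Dasgupta and Salam [5, 6]. Project directions stereographically, so that a quark and an antiquark sit at $0$ and $\infty$. Let $\Omega$ be the region where radiation is allowed, and $X$ the set of parton directions. The two standard geometries are:

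- **(H)** the hemisphere mass, with $\Omega=\{|z|<1\}$ and $X=\Omega\cup\{\infty\}$;
- **(G)** a rapidity gap $\Delta y$, with $X=\Omega=\{|z|^2<q\}\cup\{1<|z|\le\infty\}$ and $q=e^{-2\Delta y}\in(0,1)$.

A dipole $(a,b)$ radiates according to the measure $w_{ab}$, and has veto rate $\sigma_{ab}$:
$$w_{ab}:=\frac{|a-b|^2\,d^2z}{2\pi|a-z|^2|z-b|^2},\qquad \sigma_{ab}:=\int_{\Omega^c}w_{ab}\quad(a,b\in\Omega).$$
In case (H) we remove the global Sudakov factor by setting $\sigma_{\infty\infty}:=0$ and $\sigma_{a\infty}=\sigma_{\infty a}:=\int_{\Omega^c}(w_{a\infty}-w_{0\infty})=\sigma_{a0}$. Let $L$ be $\alpha_sN/\pi$ times the logarithm of the ratio of scales. For $N\to\infty$ colours, the leading logarithms obey the Banfi–Marchesini–Smye (BMS) equation [2]
$$\partial_LG_{ab}=\int_\Omega w_{ab}\,(G_{az}G_{zb}-G_{ab})-\sigma_{ab}G_{ab},\qquad G_{ab}(0)=1.\tag{1.1}$$
We write its formal solution as $\sum_nG^{(n)}_{ab}L^n/n!$ and put $c_n:=G^{(n)}_{0\infty}$.

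For finite $N$, (1.1) is replaced by Weigert's equation [18], which we state as a recursion. Let $t^\alpha$ be Hermitian generators of $\mathrm{SU}(N)$ with $\operatorname{tr}t^\alpha t^\beta=\delta^{\alpha\beta}/2$, and let $Ut^\beta U^{-1}=\sum_\alpha\mathrm{Ad}(U)_{\alpha\beta}t^\alpha$. On polynomial functions $f$ on $\mathrm{SU}(N)^m$, let $\mathsf L_i^\alpha$ and $\mathsf R_i^\alpha$ be the derivatives at $s=0$ along $U_i\mapsto e^{\mathrm ist^\alpha}U_i$ and $U_i\mapsto U_ie^{\mathrm ist^\alpha}$. Put
$$\mathsf A_{ij}:=\frac1N\sum_{\alpha,\beta}\mathrm{Ad}(U_{m+1})_{\alpha\beta}\big(\mathsf L_i^\alpha\mathsf R_j^\beta+\mathsf L_j^\alpha\mathsf R_i^\beta\big),\qquad \mathsf B_{ij}:=\frac1N\sum_\alpha\big(\mathsf L_i^\alpha\mathsf L_j^\alpha+\mathsf R_i^\alpha\mathsf R_j^\alpha\big).$$
For $p\in X^m$, define $E_0(p)f:=f(1,\dots,1)$ and
$$E_{n+1}(p)f:=\sum_{i<j}\Big\{\int_\Omega w_{p_ip_j}\big[E_n(p,z)\mathsf A_{ij}f-E_n(p)\mathsf B_{ij}f\big]-\sigma_{p_ip_j}E_n(p)\mathsf B_{ij}f\Big\}.\tag{1.2}$$
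The counterpart of $c_n$ is $c_n(N):=E_n(0,\infty)\big[N^{-1}\operatorname{tr}U_1U_2^{-1}\big]$.

In case (H), Schwartz and Zhu [17] evaluated $c_n$ for $n\le5$. They found uniform transcendental weight and traced it to the iterated form of the integrals. A twelve-loop computation by Caron-Huot is reported in [12]. At finite $N$, the four-loop calculation of Khelifa-Kerfa and Delenda [10] has recently been extended to six loops [20].

Larkoski, Moult and Neill [12] showed that the Picard iteration of the BMS equation converges. From the singularities of the iterates and the twelve-loop data, they argued that the power series in $L$ has radius of convergence $1$, and they extrapolated it by conformal mapping. To our knowledge, it had not been proved that the radius is positive, or that the series determines the distribution for all $L>0$. Section 2 establishes both.

**Theorem 1.1** (analyticity of the BMS series). *In cases (H) and (G), there are constants $c,C>0$, depending only on $\Omega$, with the following property. For all $a,b\in X$, the series $\sum_nG^{(n)}_{ab}L^n/n!$ converges for $|L|<c$, and its sum extends holomorphically to*
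$$\bigcup_{L_0\ge0}\big\{L\in\mathbb C:|L-L_0|<ce^{-CL_0}\big\}.$$
*On $[0,\infty)$, the extension solves (1.1) and takes values in $[0,1]$.*

**Remark 1.2.** We do not determine the exact radius, so the value proposed in [12] is neither confirmed nor refuted. We make no claim about convergence of the series at finite $N$.

Section 3 identifies the coefficients. Let $\mathcal Z_n$ be the $\mathbb Z$-span of the multiple zeta values (MZVs) of weight $n$, with $\mathcal Z_0=\mathbb Z$ and $\mathcal Z_1=0$. For $\chi_i\in\{q,1-q,1-q^2,\dots\}$, define cyclotomic harmonic polylogarithms (cf. [1]) by $I(\emptyset)=1$ and
$$dI(\chi_1,\dots,\chi_k)=I(\chi_2,\dots,\chi_k)\,d\log\chi_1.$$
For $k\ge1$ we require the expansion in $q$ and $\log q$ at $q=0$ to have no constant term. Let $\mathcal C_n$ be the $\mathbb Z$-span of the functions $r\,I(\chi_1,\dots,\chi_k)$ with $r\in\mathcal Z_{n-k}$.

**Theorem 1.3** (non-global logarithms at $n$ loops). *All the integrals in (1.2) converge absolutely, and the following hold for every $n\ge0$.*

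*(a) In case (H), $2^nc_n\in\mathcal Z_n$, and $4^nc_n(N)$ is a polynomial in $N^{-2}$ with coefficients in $\mathcal Z_n$.*

*(b) In case (G), $2^nc_n\in\mathcal C_n$, and $4^nc_n(N)$ is a polynomial in $N^{-2}$ with coefficients in $\mathcal C_n$.*

**Remark 1.4.** In our normalization, the results of [17] for case (H) read
$$2^2c_2=-2\zeta(2),\quad 2^3c_3=4\zeta(3),\quad 2^4c_4=\zeta(4),\quad 2^5c_5=136\zeta(5)-64\zeta(2)\zeta(3).$$
In case (G), with $S(q):=\frac12\int_0^q\log^2(1-t)\,\frac{dt}t$, Section 3.3 gives
$$q^{-L/2}G_{0\infty}=1-\big[\zeta(2)-\mathrm{Li}_2(q)\big]\frac{L^2}2+\Big[\zeta(3)-3\mathrm{Li}_3(q)+2S(q)+\frac{\mathrm{Li}_2(q)\log q}2\Big]\frac{L^3}6+O(L^4).\tag{1.3}$$
The two-loop term is that of [6].

**Remark 1.5.** The closest mathematical precedent is the work of Banks, Panzer and Pym [3] on Kontsevich's integrals, which builds on Brown [4] and Schnetz [16]. For a single disc, Proposition 3.2 below is essentially a case of their theorem on fibre integration. In case (G), the two boundary circles generate an infinite reflection group, and their images pass through the domain of integration. We give one proof covering both cases.

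## 2 Analyticity of the BMS series

### 2.1 Estimates for the dipole kernel

In this section we work on the unit sphere, with chordal distance $d$. We identify $w_{ab}$ with its density $d(a,b)^2/[2\pi d(a,z)^2d(z,b)^2]$ relative to spherical area. Constants $C$ depend only on $\Omega$.

Put $\delta_z:=d(z,\partial\Omega)$. Off $\partial\Omega$, we use the Gehring–Osgood metric [9], scaled as
$$J(a,b):=\log\Big[\Big(1+\frac{d(a,b)}{\delta_a}\Big)\Big(1+\frac{d(a,b)}{\delta_b}\Big)\Big].$$
Its triangle inequality follows from $\delta_z\le\delta_a+d(a,z)$. Points separated by $\partial\Omega$ have $J\ge\log4>1$.

Fix $a\ne b$, and abbreviate $w=w_{ab}$, $J=J(a,b)$, $\ell=d(a,b)$. For $c\in\{a,b\}$ put
$$r_c:=d(c,z),\quad\eta_c:=\frac{\delta_c+r_c}{\delta_z}\ge1,\quad u:=\min\{1,J(a,z),J(z,b)\},\quad\kappa:=e^{[J(a,z)+J(z,b)-J]/4}\ge1.$$
Treating $r_c\le\delta_c/2$ and $r_c>\delta_c/2$ separately, we find
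$$u\le3r_c/\delta_c.\tag{2.1}$$

Let $S_c$ be the half-sphere where $r_c=\min\{r_a,r_b\}$. On $S_a$ we have $r_b\le r_a+\ell\le3r_b$, and
$$1+\frac{r_a}{\delta_z}\le2\eta_a,\qquad 1+\frac{r_b}{\delta_z}\le2\eta_a\frac{\delta_a+r_a+\ell}{\delta_a+r_a}.$$
By symmetry, it follows that on either $S_c$
$$w\le Cr_c^{-2}(1+r_c/\ell)^{-2},\qquad\kappa^4\le4\eta_c^2(1+r_c/\ell)^2.$$
Therefore
$$w\kappa\Big(1+\frac{r_a}\ell\Big)^{1/4}\le\frac{C\eta_c^{1/2}}{r_c^2\,(1+r_c/\ell)}\quad\text{on }S_c.\tag{2.2}$$

The integral of $\eta_c^{1/2}$ over $\{r_c\le R\}$ is at most $CR^2$. Indeed, $\eta_c\le3$ there if $R\le\delta_c/2$. Otherwise $\eta_c\le3R/\delta_z$, and the set $\{r_c\le R,\ \delta_z<t\}$ has area at most $CRt$. Summing over dyadic shells gives
$$\int\varphi(r_c)\frac{\eta_c^{1/2}}{r_c^2}\le C\int_0^\infty\varphi(r)\frac{dr}r\tag{2.3}$$
for any $\varphi\ge0$ that varies by a factor of at most $4$ on each interval $[r,2r]$.

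Now suppose that $J(a,a')\le h$ with $0<h\le1$, and mark quantities attached to $(a',b)$ by a prime. Since $d(a,a')\le2h\delta_a$, we have
$$\theta:=\Big(1-\frac{w'}w\Big)_+\le\min\Big\{1,\ 4h\delta_a\Big(\frac1{r_a}+\frac1\ell\Big)\Big\}.\tag{2.4}$$
Coincident endpoints are allowed below. Their kernel is zero, and the terms containing it are omitted.

**Lemma 2.1.** *Let $\frac1{16}\le s\le\frac18$ and $\Lambda:=1+J+\log\frac1h$.*

*(a) $\int w\kappa(1+r_a/\ell)^{1/4}\min\{h,u\}^s\le Ch^s\Lambda$.*

*(b) If $|\Phi|\le\kappa u^s$, $|\Phi'|\le\kappa'u'^s$ and $|\Phi'-\Phi|\le\kappa h^s$, then*
$$\int w|\Phi|\le C(1+J),\qquad\int|w'\Phi'-w\Phi|\le Ch^s\Lambda.$$
*The same bounds hold for the kernels $\min\{w,k\}$, $\min\{w',k\}$, uniformly in $k>0$.*

*(c) If $|\Phi|\le\min\{1,Bu^{1/8}\}$ with $B\ge e^{J/8}$, then $\int w\theta|\Phi|\le CBh^{1/8}$.*

*(d) $\int w\big(e^{J(a,z)/8}-e^{J/8}\big)_+\le Ce^{J/8}$.*

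*Proof.* (a) Use (2.1)–(2.3) with $\varphi(r)=(1+r/\ell)^{-1}\min\{h,3r/\delta_c\}^s$.

(b) The first bound follows from (a) with $h=1$. For the second, with or without truncation, the integrand is at most
$$\min\{w,w'\}|\Phi'-\Phi|+(w-w')_+|\Phi|+(w'-w)_+|\Phi'|.$$
Since $e^{-1/2}\le\kappa'/\kappa\le e^{1/2}$, the first term is at most $Cw\kappa\min\{h,u\}^s+Cw'\kappa'\min\{h,u'\}^s$. By (2.1) and (2.4),
$$\theta u^s\le(\theta u)^s\le C(1+r_a/\ell)^{1/4}\min\{h,u\}^s.$$
This bounds the second term, and the third is symmetric to it. Now apply (a).

(c) On $S_a$, put $t=r_a/(h\delta_a)$. From $\theta\le\theta^{1/4}$, (2.1) and (2.4), we get
$$\theta u^{1/8}\le Ch^{1/8}(1+r_a/\ell)^{1/4}\min\{t,1/t\}^{1/8},$$
so (2.2) and (2.3) apply. On $S_b$ we have $r_a\ge\ell/2$, hence $\theta\le\min\{1,12h\delta_a/\ell\}$. There are two cases.

- If $\ell\ge\delta_a/2$, use $\theta\le24h$ and $|\Phi|\le B^{1/2}u^{1/16}$. By (a), the contribution is at most $ChB^{1/2}(1+J)\le ChB$.
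- If $\ell<\delta_a/2$, then $\delta_b\ge\delta_a/2$ and $\theta u^{1/8}\le C(hr_b/\ell)^{1/8}$. Again (2.2) and (2.3) apply.

(d) We must bound $\int w(\varrho^{1/8}-1)_+$, where
$$\varrho:=e^{J(a,z)-J}=\frac{(\delta_a+r_a)(1+r_a/\delta_z)}{(\delta_a+\ell)(1+\ell/\delta_b)}.$$
Where $r_a,r_b\ge\ell/2$, use $\varrho^{1/8}\le\kappa$ with (2.2) and (2.3). Where $r_a<\ell/2$, we have $\varrho-1\le\eta_ar_a/\ell$. Where $r_b<\ell/2$, we have $\varrho\le(1+r_b/\ell)^2\max\{1,\delta_b/\delta_z\}$, whence
$$\varrho-1\le C\eta_b\big(r_b/\ell+\min\{r_b/\delta_b,\ \delta_b/r_b\}\big).$$
Since $(\varrho^{1/8}-1)_+\le(\varrho-1)_+^{1/8}$, (2.3) bounds the last two contributions by $C$. ∎

Take $\Phi=\Phi'=1_{\Omega^c}$, noting that $u=1$ on $\Omega^c$ when $a,b\in\Omega$. Parts (b) and (c) give
$$0\le\sigma_{ab}\le C(1+J),\qquad|\sigma_{a'b}-\sigma_{ab}|\le Ch^{1/8}\min\{\Lambda,e^{J/8}\}.\tag{2.5}$$
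In case (H) these bounds extend to all of $X$, because $\sigma_{a\infty}=\sigma_{a0}$ and $|J(a,\infty)-J(a,0)|\le J(0,\infty)$.

### 2.2 Convergence and analytic continuation

For symmetric functions $f$ on $X^2$ that vanish on the diagonal, and $s\in[\frac1{16},\frac18]$, let $\|f\|_s$ be the least $A$ such that
$$|f_{ab}|\le Ae^{(1/4-s)J(a,b)},\qquad|f_{a'b}-f_{ab}|\le Ah^se^{(1/4-s)J(a,b)}$$
whenever $J(a,a')\le h\le1$. These norms increase with $s$. Step 1 below is the usual Cauchy–Kowalevski argument in a scale of Banach spaces (cf. [14]). A collinear cutoff is also used in [12, Section 4].

*Proof of Theorem 1.1.* For $0<k\le\infty$, let $(1.1)_k$ denote (1.1) with $w$ and $\sigma$ replaced by $v=\min\{w,k\}$ and $\tilde\sigma=\min\{\sigma,k\}$. All constants below are independent of $k$.

*Step 1: Taylor coefficients.* With $G=1+f$, the equation reads $\partial_Lf=-\tilde\sigma+Tf+Q(f,f)$, where
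$$(Tf)_{ab}=\int_\Omega v\,(f_{az}+f_{zb}-f_{ab})-\tilde\sigma_{ab}f_{ab},\qquad Q(f,g)_{ab}=\int_\Omega v\,f_{az}g_{zb}.$$
Put $\beta=\frac14-s$. We have
$$|f_{az}|\le\|f\|_s\min\{1,J(a,z)\}^se^{\beta J(a,z)},\qquad e^{\beta[J(a,z)+J(z,b)]}\le\kappa e^{\beta J}.$$
If $J(a,z)\le1$, then also $|f_{zb}-f_{ab}|\le\|f\|_sJ(a,z)^se^{\beta J}$, and similarly near $b$. Thus the two integrands satisfy the hypotheses of Lemma 2.1(b), after division by $C\|f\|_se^{\beta J}$ and $C\|f\|_s\|g\|_se^{\beta J}$ respectively.

For $s'<s$ we have $\Lambda\le(s-s')^{-1}(e^J/h)^{s-s'}$. Together with (2.5), this gives
$$\|Tf\|_{s'}\le\frac{C\|f\|_s}{s-s'},\qquad\|Q(f,g)\|_{s'}\le\frac{C\|f\|_s\|g\|_s}{s-s'},\qquad\|\tilde\sigma\|_{1/8}\le C.\tag{2.6}$$
Suppose that $\|f_0\|_{1/8}\le A$ with $A\ge1$, and that
$$(n+1)f_{n+1}=-1_{n=0}\,\tilde\sigma+Tf_n+\sum_{i=0}^nQ(f_i,f_{n-i}).$$
We claim that, with $D=22eCA$,
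$$\|f_n\|_s\le\frac A{(n+1)^2}\Big(\frac D{1/8-s}\Big)^n\qquad\big(\tfrac1{16}\le s<\tfrac18\big).\tag{2.7}$$
For the inductive step, apply (2.6) between $s$ and $s+(\frac18-s)/(n+1)$. Use $(1+1/n)^n\le e$ and $\sum_i(i+1)^{-2}(n-i+1)^{-2}\le14(n+2)^{-2}$. This yields
$$\|f_{n+1}\|_s\le\frac{eCD^n}{(1/8-s)^{n+1}}\cdot\frac{4+4A+14A^2}{(n+2)^2},$$
which proves (2.7). The case $k=\infty$, $f_0=0$ shows that the integrals defining $G^{(n)}_{ab}$ converge absolutely, and that the series has a positive radius of convergence.

*Step 2: a bound for real $L$.* Let $k<\infty$. Then $(1.1)_k$ is a polynomial differential equation in the Banach space of bounded Borel functions on $X^2$. Consider an Euler step of size $\tau\le1/[(4\pi+1)k]$:
$$G^+_{ab}=G_{ab}+\tau\int_\Omega v\,\Phi-\tau\tilde\sigma_{ab}G_{ab},\qquad\Phi=G_{az}G_{zb}-G_{ab}.$$
It preserves symmetry, the identity $G_{aa}=1$, and the bounds $0\le G\le1$.

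Suppose that $\|G-1\|_{1/8}\le A$ with $A\ge1$. Then $|\Phi|\le\min\{1,2Ae^{J/8}u^{1/8}\}$. With $v_0=\min\{v,v'\}$, we have
$$\begin{aligned}G^+_{a'b}-G^+_{ab}={}&\Big(1-\tau\int_\Omega v_0-\tau\tilde\sigma_{ab}\Big)(G_{a'b}-G_{ab})+\tau\int_\Omega v_0\,(G_{a'z}-G_{az})G_{zb}\\&+\tau\int_\Omega\big[(v'-v_0)\Phi'-(v-v_0)\Phi\big]-\tau(\tilde\sigma_{a'b}-\tilde\sigma_{ab})G_{a'b}.\end{aligned}$$
By Lemma 2.1(d), the first line has modulus at most $(1+C\tau)Ah^{1/8}e^{J/8}$. Since $v-v_0\le w\theta$, Lemma 2.1(c) and (2.5) bound the second line by $C\tau Ah^{1/8}e^{J/8}$. Hence $\|G^+-1\|_{1/8}\le(1+C\tau)A$.

The vector field is Lipschitz on bounded sets, so the Euler scheme converges as $\tau\to0$. Thus $(1.1)_k$ has a global real-analytic solution $G^{[k]}$ with
$$0\le G^{[k]}\le1,\qquad\|G^{[k]}(L)-1\|_{1/8}\le e^{CL}\qquad(L\ge0).\tag{2.8}$$

*Step 3: removal of the cutoff.* Apply (2.7) to the Taylor coefficients of $G^{[k]}-1$ at $L_0\ge0$, with $A=e^{CL_0}$. Each $G^{[k]}_{ab}$ then extends holomorphically to the domain in the theorem, with local bounds independent of $k$.

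By induction and dominated convergence, its derivatives at $0$ tend to $G^{(n)}_{ab}$ as $k\to\infty$. The majorant is a multiple of $w\kappa u^{1/16}$. Vitali's theorem now gives locally uniform convergence on the whole domain. Finally, (2.8) and dominated convergence allow us to pass to the limit in $(1.1)_k$. ∎

### 2.3 Convergence of the integrals at finite $N$

Call a function $F$ on $X^m$ *tame* if, for all $s\in[\frac1{16},\frac18)$ and $\beta>0$,
$$F(p)=O\Big(\prod_i\delta_{p_i}^{-\beta}\Big),\qquad F(p')-F(p)=O\Big(h^s\prod_i\delta_{p_i}^{-\beta}\Big)$$
whenever $p'$ arises from $p$ by moving one entry a $J$-distance at most $h\le1$. Tame functions form a ring. This ring contains $\sigma$, by (2.5) and the inequality $e^{J}\le16/(\delta_a\delta_b)$.

**Lemma 2.2.** *The integrals in (1.2) converge absolutely, and $p\mapsto E_n(p)f$ is tame. If $p_i=p_k$ with $i\ne k$, then $E_n(p)f$ is unchanged on deleting $p_k$ and setting $U_k=U_i$ in $f$.*

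*Proof.* The case $n=0$ is clear. Assume the statement for $n$, and let $\Phi(p,z)$ be the square bracket in (1.2). It is tame. Since $\mathrm{Ad}(U)$ is orthogonal and $\mathsf R_i^\beta=\sum_\alpha\mathrm{Ad}(U_i)_{\alpha\beta}\mathsf L_i^\alpha$, the function $\mathsf A_{ij}f$ reduces to $\mathsf B_{ij}f$ when $U_{m+1}\in\{U_i,U_j\}$. Hence $\Phi$ vanishes at $z=p_i$ and at $z=p_j$.

Take $(a,b)=(p_i,p_j)$. For $\beta\le\frac14$ we have
$$\delta_z^{-\beta}\le\delta_a^{-\beta}e^{\beta J(a,z)}\le\delta_a^{-\beta}e^{\beta J}\kappa.$$
So Lemma 2.1(b) applies to $1_\Omega\Phi$, up to a factor $O(\prod_l\delta_{p_l}^{-3\beta})$. When an entry other than $p_i,p_j$ moves, we use it with $a'=a$. The factor $\Lambda$ is absorbed by arbitrarily small changes of $s$ and $\beta$. This proves convergence and tameness for $n+1$.

If $p_i=p_k$, the pair $\{i,k\}$ contributes nothing to (1.2). The pairs $\{i,l\}$ and $\{k,l\}$ have the same $w$ and $\sigma$. On $U_k=U_i$, the operators $\mathsf L_i+\mathsf L_k$ and $\mathsf R_i+\mathsf R_k$ restrict to $\mathsf L_i$ and $\mathsf R_i$. This proves the last assertion for $n+1$. ∎

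## 3 MZV and cyclotomic evaluations of the coefficients

### 3.1 Monodromies and degenerations of pure functions

Put $\mathcal R_k:=\sum_m(\pi\mathrm i)^m\mathcal Z_{k-m}$. Then $\mathcal R_k\mathcal R_l\subset\mathcal R_{k+l}$ and $\operatorname{Re}\mathcal R_k=\mathcal Z_k$. Moreover (cf. [3]),
$$\frac{(\pi\mathrm i)^k}{k!}\in\mathcal R_k,\qquad\frac{(2\pi\mathrm i)^k}{(k+1)!}\in\mathcal R_k.\tag{3.1}$$
The first inclusion follows from $\zeta(\{2\}^m)=\pi^{2m}/(2m+1)!$. The second follows by inverting the series
$$\frac{2\pi\mathrm it}{e^{2\pi\mathrm it}-1}=1-\pi\mathrm it-2\sum_{m\ge1}\zeta(2m)t^{2m}.$$

Let $\mathfrak A=\bigoplus_k\mathfrak A_k$ be the graded ring generated by $t_{ij}=t_{ji}$, $1\le i\ne j\le M$, subject to $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. It is free over $\mathbb Z$, and for fixed $i$ the words in the $t_{ij}$ are part of a basis [11]. On configurations of distinct points $y_1,\dots,y_M\in\mathbb C$, consider the Knizhnik–Zamolodchikov equation
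$$d\Psi=\sum_{i<j}t_{ij}\,d\log(y_i-y_j)\,\Psi.$$
Each bracketed ordering of the points determines a normalized solution. We use two standard facts about these solutions [7, 8].

**(K1)** Any two branches of normalized solutions differ by a constant right factor. This factor is a product of series $e^{\pm\pi\mathrm iY}$ and $\Phi_{\rm KZ}(Y,Y')^{\pm1}$, where $Y,Y'$ are sums of generators. The monodromy around $y_i=y_j$ is conjugate to $e^{2\pi\mathrm it_{ij}}$ by such a product. The degree-$k$ coefficients of the associator $\Phi_{\rm KZ}$ lie in $\mathcal Z_k$ [13].

**(K2)** Let the points be convergent Laurent series in $\varepsilon$, with $y_i-y_j\sim c_{ij}\varepsilon^{n_{ij}}$ and $c_{ij}\ne0$. The exponents arrange the points in a tree. Each vertex $\nu$ carries an exponent $n_\nu$ and a configuration $c_\nu$ of its children, whose differences are among the $c_{ij}$. For a bracketing that refines the tree, and suitable branches,
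$$\Psi=\prod_\nu\Psi_\nu(c_\nu)\,\varepsilon^{n_\nu t_\nu}+O(\varepsilon\log^k\varepsilon)\quad\text{in each degree }k.$$
Here $\Psi_\nu$ is a normalized solution with generators $\sum_{i\in I,j\in I'}t_{ij}$, for children $I\neq I'$ of $\nu$, and $t_\nu$ is the sum of these generators. The estimate is locally uniform in holomorphic parameters.

A *polylogarithm of weight $n$* is a function $\sum_k\lambda_k(\Psi^{(k)})$. Here $\Psi^{(k)}$ is the degree-$k$ part of a branch of a normalized solution, and $\lambda_k:\mathfrak A_k\to\mathcal R_{n-k}$ is additive. By (K1) and (3.1), this class does not depend on the bracketing or the branch.

Now take variables $q,x_1,x_2,\dots$. The *letters of level at most $K$* are
$$q,\qquad1-q^k\ \ (1\le k\le K),\qquad x_i,\qquad x_i-q^kx_j\ \ (i\ne j,\ |k|\le K).$$
In case (H), drop the first two kinds and set $q=1$. A *unit* is, up to sign, a product of integer powers of letters.

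A germ is *pure of weight $n$* if it is a sum of products, each of total weight $n$, of polylogarithms evaluated on configurations whose differences are all units. It has *level $K$* if these units involve only letters of level at most $K$. For example, the logarithm of a unit is pure of weight $1$.

**Lemma 3.1.** *Let $f$ be pure of weight $n$ and level $K$.*

*(a) $df=\sum_\chi f_\chi\,d\log\chi$, where $\chi$ runs over the letters of level at most $K$, and each $f_\chi$ is pure of weight $n-1$ and level $K$.*

*(b) The germ $f$ continues, and stays pure, along every path on which these letters do not vanish. Its variation along a closed path is $2\pi\mathrm i$ times a pure germ of weight $n-1$.*

*(c) Substitute convergent Laurent series in $\varepsilon$ for the variables, so that the leading coefficient of each letter is a unit in some new variables. Then $f$ is a polynomial in $\log\varepsilon$ up to $O(\varepsilon\log^n\varepsilon)$. The constant term of this polynomial is pure of weight $n$, with level bounded by that of the leading coefficients.*

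*(d) For each letter $\chi$ of level at most $K$, there is a pure $P$ of weight $n+1$ and level $2K$ with $\partial_{x_1}P=f\,\partial_{x_1}\log\chi$.*

*Proof.* Part (a) follows from the differential equation, and part (c) from (K1) and (K2).

For (b), note that (K1) and (3.1) place every monodromy factor in the group $1+2\pi\mathrm i\prod_{k\ge1}\mathcal R_{k-1}\otimes\mathfrak A_k$. This proves (b) for polylogarithms, and hence for their products.

For (d), define hyperlogarithms by $H(\emptyset;x)=1$ and
$$\partial_xH(a_1,\dots,a_k;x)=\frac{H(a_2,\dots,a_k;x)}{x-a_1},$$
with no constant term at $x=0$. Let the $a_i$ range over $0$ and the $q^lx_j$ with $j\ne1$, $|l|\le K$. These points and $x_1$ form a configuration whose differences are units of level $2K$. By (K2) for $x_1\to0$,
$$\sum H(a_1,\dots,a_k;x_1)\,t_{x_1a_1}\cdots t_{x_1a_k}=\Psi\,\Psi_\nu^{-1},$$
where $\nu$ is the root of the tree. So each hyperlogarithm is pure, of weight $k$.

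By (a) and induction on $n$, the germ $f$ is a combination of these hyperlogarithms, of total weight $n$, with pure coefficients independent of $x_1$. This is the fibration argument of [4, 15]. Prefixing letters gives $P$. ∎

Two consequences will be used. First, a pure germ that does not depend on $x_1$ is pure in the remaining variables: substitute $x_1=\varepsilon$ in (c). Second, a pure germ in no variables lies in $\mathcal R_n$. Indeed, the only units are then $\pm1$, so configurations have at most two points, and (3.1) applies.

### 3.2 Integration over one gluon

For points $p_i\in\Omega\setminus\{0,\infty\}$, we take the variables $x$ to be the $p_i$ and their reflections $p_i^*:=1/\bar p_i$, with $q$ real. This locus is totally real of maximal dimension, so holomorphic identities valid on it persist nearby.

Call a function of $(q,p)$ *piecewise pure* of weight $n$ if there is a $K$ with the following property. Near every point where no letter of level at most $K$ vanishes, the function is given by a pure germ of weight $n$ and level $K$.

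**Proposition 3.2.** *Let $F(q,p,z)$ be piecewise pure of weight $n$, and let $a,b$ be distinct members of $\{0,\infty,p_1,\dots,p_m\}$. If $\int_\Omega w_{ab}F$ converges absolutely, then $2\int_\Omega w_{ab}F$ is piecewise pure of weight $n+1$.*

The weight rises by only one because a prefactor $1/(2\pi\mathrm i)$ cancels against jumps of polylogarithms. This device appears in [3] and, for contour integrals in one variable, in [19].

*Proof.* Let $F$ have level $K\ge1$. All the germs constructed below have level at most some $K'\ge2K$ that depends only on $K$. We work near a point $(q,p)$ where no letter of level at most $3K'$ vanishes. In particular, the points $q^kp_i$ and $q^kp_i^*$ avoid the circles $|z|^2=q^l$ for $|k|,|l|\le K'$.

The circles $|z|^2=q^k$, $|k|\le2K$, divide $\Omega\setminus\{0,\infty\}$ into finitely many annuli and punctured discs. It suffices to treat one of them. Delete from it the points $q^kp_i$ and $q^kp_i^*$ with $|k|\le2K$, and call the result $W$. No letter of level at most $2K$ vanishes on $W$, so $F$ is single-valued and real-analytic there.

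Put $\alpha=d_z\log\frac{z-a}{z-b}$, omitting a factor that involves $\infty$. Then $2w_{ab}=\bar\alpha\wedge\alpha/(2\pi\mathrm i)$. The form $\bar\alpha$ is an integer combination of logarithmic differentials of letters with respect to $z^*$. Lemma 3.1(d) gives a pure $P$ of weight $n+1$, multivalued on $W$, with $\bar\partial P=F\bar\alpha$. Thus
$$2Fw_{ab}=\frac{d(P\alpha)}{2\pi\mathrm i}.$$

Truncate each end of $W$ along a closed curve $y\mapsto z_\varepsilon(y)$, as follows.

| End | $z$ | $z^*$ | Range of $y$ |
|---|---|---|---|
| deleted point $\xi$ | $\xi+\varepsilon y$ | $(1/\xi^*+\varepsilon/y)^{-1}$ | $y\bar y=1$ |
| $0$ or $\infty$ | $\varepsilon^{\pm1}y$ | $\varepsilon^{\mp1}y$ | $y\bar y=1$ |
| circle $z\bar z=\rho$ | $(1\pm\varepsilon)^{1/2}y$ | $\rho^{-1}(1\pm\varepsilon)^{-1/2}y$ | $y\bar y=\rho$ |

Each substitution satisfies the hypothesis of Lemma 3.1(c), with $y$ as a new variable:

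- In the first row, the letters that vanish at $\varepsilon=0$ are unit multiples of $z-\xi=\varepsilon y$ and $z^*-\xi^*\sim-\varepsilon\xi^{*2}/y$.
- In the second row, one term dominates in each binomial letter involving $z$ or $z^*$.
- In the third row, the letters that vanish are unit multiples of $z-\rho z^*\sim\pm\varepsilon y$.

All other letters specialize to units. Along each curve, $\alpha=\alpha_0+O(\varepsilon)$, where $\alpha_0$ is an integer combination of logarithmic differentials of letters with respect to $y$.

Choose a generic point $z_0\in W$, and a generic parameter $y_E$ for each end $E$. Cut $W$ along disjoint generic arcs from $z_0$ to the ends, each finishing along $\varepsilon\mapsto z_\varepsilon(y_E)$. The truncated cut surface is simply connected. We apply Stokes' theorem to one branch of $P$ on it. There are two kinds of boundary terms.

*Cuts.* By Lemma 3.1(b), the jump of $P$ across a cut is $2\pi\mathrm i\,V$, with $V$ pure of weight $n$. Since $F$ is single-valued, $V$ does not depend on $z^*$. Hence $V\alpha$ has a pure primitive $Q$ of weight $n+1$ that does not involve $z^*$. The two sides of the cut contribute $\pm[Q(z_\varepsilon(y_E))-Q(z_0)]$. By Lemma 3.1(c), this is a polynomial in $\log\varepsilon$ up to $o(1)$, with pure constant term of weight $n+1$.

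*Closed curves.* The expansion of $P$ in Lemma 3.1(c) is uniform along the curve. Let $P_0(y)$ be its constant term. The contribution is again a polynomial in $\log\varepsilon$ up to $o(1)$. Its constant term is $\pm\frac1{2\pi\mathrm i}\oint P_0\alpha_0$, the loop being based at $y_E$. This loop integral is the variation of a pure primitive of weight $n+2$. By Lemma 3.1(b), the constant term is pure of weight $n+1$.

The area integral converges as $\varepsilon\to0$, so it equals the sum of these constant terms. That sum is pure of weight $n+1$ in $q$, $p$, $p^*$, $z_0$ and the $y_E$. It is unchanged as $z_0$ varies in an open set and each $y_E$ varies on an arc. By the identity theorem it is independent of these auxiliary variables, which can therefore be removed. ∎

*Proof of Theorem 1.3.* Absolute convergence was shown in Lemma 2.2, and for (1.1) in Step 1 of Section 2.2.

Put
$$s_\rho:=\frac12\log\frac{|\rho-a\bar b|^2}{(\rho-|a|^2)(\rho-|b|^2)}.$$
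Expand $\frac1{z-a}-\frac1{z-b}$ in a Laurent series on $\Omega^c$ and apply Parseval's identity. In case (H), this gives $\sigma_{ab}=s_1$ for $a,b\in\Omega$. In case (G), it gives $s_q-s_1$ for two points of the inner disc, $s_1-s_q$ for two points of the outer disc, and
$$\sigma_{ab}=\frac12\log\frac{(1-|a|^2)(|b|^2-q)}{(q-|a|^2)(|b|^2-1)}\qquad(|a|^2<q,\ |b|>1).$$
In every case, including endpoints at $0$ or $\infty$, $2\sigma_{ab}$ is the logarithm of a unit.

Equation (1.1) is equivalent to the recursion
$$G^{(n+1)}_{ab}=\int_\Omega w_{ab}\Big[\sum_{k=0}^n\binom nkG^{(k)}_{az}G^{(n-k)}_{zb}-G^{(n)}_{ab}\Big]-\sigma_{ab}G^{(n)}_{ab}.$$
Let each of $a,b$ be $0$, $\infty$ or a variable point. By induction and Proposition 3.2, $2^nG^{(n)}_{ab}$ is piecewise pure of weight $n$.

For finite $N$, call a product of normalized traces $\langle Y\rangle=N^{-1}\operatorname{tr}Y$ of words in the $U_i^{\pm1}$ a *monomial*. The Fierz identities read
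$$\frac2N\sum_\alpha\langle t^\alpha Yt^\alpha Y'\rangle=\langle Y\rangle\langle Y'\rangle-\frac{\langle YY'\rangle}{N^2},\qquad\frac2N\sum_\alpha\langle t^\alpha Y\rangle\langle t^\alpha Y'\rangle=\frac{\langle YY'\rangle-\langle Y\rangle\langle Y'\rangle}{N^2}.$$
Hence $2\mathsf A_{ij}$ and $2\mathsf B_{ij}$ send monomials to $\mathbb Z[N^{-2}]$-linear combinations of monomials.

We claim that, for each monomial $f$ and $p=(0,\infty,p_3,\dots,p_m)$, the function $4^nE_n(p)f$ is a polynomial in $N^{-2}$ whose coefficients are piecewise pure of weight $n$. If this holds for $n$, then each integrand in (1.2) is a polynomial in $N^{-2}$. It is integrable for every $N\ge2$, so by interpolation each of its coefficients is integrable. Proposition 3.2 then gives the claim for $n+1$.

Finally, keep only the two points $0$ and $\infty$. In case (H), no variables remain. The resulting numbers lie in $\mathcal R_n$ and are real, so they lie in $\mathcal Z_n$.

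In case (G), we obtain real functions of $q$ that are pure throughout $(0,1)$, since no letter vanishes there. By Lemma 3.1(c) with $q=\varepsilon$, the constant term at $q=0$ of a pure function of weight $k$ lies in $\mathcal R_k$. Lemma 3.1(a) and induction on the weight therefore express each of our functions as
$$\sum r\,I(\chi_1,\dots,\chi_k),\qquad r\in\mathcal R_{n-k}.$$
The $I(\chi_1,\dots,\chi_k)$ are real on $(0,1)$. Taking real parts completes the proof. ∎

### 3.3 The rapidity gap at three loops

We end by deriving (1.3). Write $e^{L\sigma_{ab}}G_{ab}=1+\gamma_{ab}L^2/2+\tilde\gamma_{ab}L^3/6+\cdots$ and $\tau=\sigma_{az}+\sigma_{zb}-\sigma_{ab}$. Then (1.1) gives
$$\gamma_{ab}=-\int_\Omega w_{ab}\,\tau,\qquad\tilde\gamma_{ab}=\int_\Omega w_{ab}\,(\tau^2+\gamma_{az}+\gamma_{zb}-\gamma_{ab}).$$
For $x=|z|^2<q$, put $\mu=\log\frac{1-x}{1-x/q}$ and $t=\frac{q-x}{1-x}$. Performing the angular integrals by Poisson's formula, we find
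$$\gamma_{z\infty}=\mathrm{Li}_2(t)-\zeta(2),\qquad\gamma_{0z}=\mathrm{Li}_2(t)-\mathrm{Li}_2(q)+\tfrac12\psi,$$
where
$$\psi=\mathrm{Li}_2(x)-\mathrm{Li}_2(x/q)-\mu\log(q/x)-\log q\log(1-x).$$
The two discs contribute equally to $\tilde\gamma_{0\infty}$, so
$$\tilde\gamma_{0\infty}=\int_0^q\Big\{\mu^2+2\big[\mathrm{Li}_2(t)-\mathrm{Li}_2(q)\big]+\frac\psi2\Big\}\frac{dx}x.$$
The three terms integrate to
$$2\zeta(3)-2\mathrm{Li}_3(q),\qquad2S(q)-2\mathrm{Li}_3(q),\qquad\mathrm{Li}_3(q)-\zeta(3)+\tfrac12\mathrm{Li}_2(q)\log q,$$
which proves (1.3). As $q\to0$, the displayed terms of (1.3) become $1-\zeta(2)L^2/2+\zeta(3)L^3/6$. This agrees with the square of the hemisphere series of [17].

## References

[1] J. Ablinger, J. Blümlein, C. Schneider, Harmonic sums and polylogarithms generated by cyclotomic polynomials, *J. Math. Phys.* **52** (2011), 102301.

[2] A. Banfi, G. Marchesini, G. Smye, Away-from-jet energy flow, *JHEP* **08** (2002), 006.

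[3] P. Banks, E. Panzer, B. Pym, Multiple zeta values in deformation quantization, *Invent. Math.* **222** (2020), 79–159, arXiv:1812.11649.

[4] F. Brown, Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$, *Ann. Sci. Éc. Norm. Supér.* **42** (2009), 371–489.

[5] M. Dasgupta, G. P. Salam, Resummation of non-global QCD observables, *Phys. Lett. B* **512** (2001), 323–330.

[6] M. Dasgupta, G. P. Salam, Accounting for coherence in interjet $E_t$ flow: a case study, *JHEP* **03** (2002), 017.

[7] C. De Concini, C. Procesi, Hyperplane arrangements and holonomy equations, *Selecta Math.* **1** (1995), 495–535.

[8] V. G. Drinfeld, On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, *Leningrad Math. J.* **2** (1991), 829–860.

[9] F. W. Gehring, B. G. Osgood, Uniform domains and the quasi-hyperbolic metric, *J. Analyse Math.* **36** (1979), 50–74.

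[10] K. Khelifa-Kerfa, Y. Delenda, Non-global logarithms at finite $N_c$ beyond leading order, *JHEP* **03** (2015), 094, arXiv:1501.00475.

[11] T. Kohno, Série de Poincaré–Koszul associée aux groupes de tresses pures, *Invent. Math.* **82** (1985), 57–75.

[12] A. J. Larkoski, I. Moult, D. Neill, The analytic structure of non-global logarithms: convergence of the dressed gluon expansion, *JHEP* **11** (2016), 089, arXiv:1609.04011.

[13] T. T. Q. Le, J. Murakami, Kontsevich's integral for the Kauffman polynomial, *Nagoya Math. J.* **142** (1996), 39–65.

[14] T. Nishida, A note on a theorem of Nirenberg, *J. Differential Geom.* **12** (1977), 629–633.

[15] E. Panzer, Algorithms for the symbolic integration of hyperlogarithms with applications to Feynman integrals, *Comput. Phys. Commun.* **188** (2015), 148–166.

[16] O. Schnetz, Graphical functions and single-valued multiple polylogarithms, *Commun. Number Theory Phys.* **8** (2014), 589–675.

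[17] M. D. Schwartz, H. X. Zhu, Non-global logarithms at 3 loops, 4 loops, 5 loops and beyond, *Phys. Rev. D* **90** (2014), 065004, arXiv:1403.4949.

[18] H. Weigert, Non-global jet evolution at finite $N_c$, *Nuclear Phys. B* **685** (2004), 321–350.

[19] Y. Zhou, Sun's series via cyclotomic multiple zeta values, *SIGMA* **19** (2023), 074, arXiv:2306.04638.

[20] *Non-global logarithms at finite $N_c$ up to six loops*, preprint (2026), arXiv:2612.15164.
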